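\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Multivariable Rational Covariance Extension]
{Nonuniqueness in the Multivariable \\ Rational Covariance Extension Problem}
\author{Claude}
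\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_0,\ldots,C_n$ be the first covariances of a stationary process with $m$ channels. When $m=1$, theorems of Georgiou and of Byrnes, Lindquist, Gusev and Matveev say that each moving-average part is completed by exactly one stable autoregressive part of order $n$ to a model with these covariances. When $m\geq 2$, a completion is known to exist, and its uniqueness has been an open problem. We show that uniqueness fails for every $m\geq 2$ and every $n\geq 1$, on open sets of data. With two channels the number of solutions is already unbounded as $n$ grows, and no normalization of the constant coefficient restores uniqueness. We also prove uniqueness, for all orders and all data, for an explicit open class of moving-average parts that contains the scalar ones. The guiding idea, taken from work of Armstrong and Hillar on word equations, is to compare the sign of a Jacobian with a Brouwer degree equal to $1$.
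\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Our starting point is the scalar moment equation
\[ \int z^{-k}\,\frac{\psi(z)}{|a(z)|^2} = c_k, \qquad k=0,\ldots,n. \]
Here and below, integrals are taken over the unit circle $\T$ with respect to normalized arc length. The positive function $\psi$ and the numbers $c_k$ are given, and the unknown $a$ is a polynomial of degree at most $n$ with no zeros in the closed unit disc. We study the same equation with matrices in place of numbers. To say where the numerator goes and how the unknown is normalized, we need some notation.

Fix a positive integer $m$. Let $\cL$ be the group of real lower triangular $m\times m$ matrices with positive diagonal. Let $\cA_n$ be the set of real $m\times m$ matrix polynomials $A$ of degree at most $n$ such that $A(0)\in\cL$ and $\det A(z)\neq0$ for $|z|\leq1$. Let $\cD_n$ be the space of sequences $C=(C_0,\ldots,C_n)$ of real $m\times m$ matrices with $C_0$ symmetric. We put $C_{-k}=C_k^T$ and call $C$ \emph{positive} if the block Toeplitz matrix $\mathbf T(C)=[C_{j-k}]_{j,k=0}^n$ is positive definite. The positive sequences form an open convex cone $\cD_n^+$. Both $\cA_n$ and $\cD_n^+$ are open subsets of vector spaces of dimension $\frac12m(m+1)+nm^2$.

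A \emph{prior} is a continuous function $\Psi$ from $\T$ to the positive definite Hermitian $m\times m$ matrices with $\Psi(\bar z)=\overline{\Psi(z)}$. If $\Psi$ is a trigonometric polynomial, its \emph{degree} is the largest frequency that occurs in it. For $A\in\cA_n$, define
\[ \tau_\Psi(A)=\left(\int z^{-k}A^{-1}\Psi A^{-*}\right)_{k=0}^n\in\cD_n^+, \]
where $A^{-*}$ is the conjugate transpose of $A^{-1}$.

\begin{defn}
A \emph{covariance extension equation} of order $n$ is an equation $\tau_\Psi(A)=C$, in which $\Psi$ is a prior and $C\in\cD_n^+$. A \emph{solution} is an $A\in\cA_n$ that satisfies it. The solution is \emph{regular} if the Jacobian determinant $J_\Psi(A)$ of $\tau_\Psi$ at $A$ is nonzero.
\end{defn}

The meaning of the equation is as follows. A prior of degree at most $n$ can be written as $\Psi=BB^*$ with $B\in\cA_n$. Let $z$ act as the backward shift, and let $e_t$ be white noise with covariance $I$. Then $\Phi=A^{-1}\Psi A^{-*}$ is the spectral density of the autoregressive moving-average process
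\[ A(z)y_t=B(z)e_t, \]
and the equation says that $\mathbb E[y_{t+k}y_t^T]=C_k$ for $0\leq k\leq n$. Thus a solution extends $C$ to an infinite covariance sequence, generated by a filter of McMillan degree at most $mn$ with a prescribed moving-average part. Different solutions give different extensions, because $A^{-1}B$ is the unique outer factor of $\Phi$ whose value at $0$ lies in $\cL$.

The problem of describing the extensions of low degree was posed by Kalman \cite{Kalman}. Georgiou \cite{Gthesis,G87} proved by degree theory that in the scalar case every moving-average part occurs, and he conjectured that it determines the extension. The conjecture was proved in \cite{BLGM}.

\begin{thm}[Georgiou; Byrnes, Lindquist, Gusev and Matveev]\label{scalar}
If $m=1$ and $\Psi$ has degree at most $n$, then every covariance extension equation of order $n$ has exactly one solution.
\end{thm}

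This parametrization led to a convex optimization method \cite{BGuL} and to tunable high-resolution spectral estimators \cite{BGL}, and much work has gone into carrying it over to several channels. The family $A^{-1}\Psi A^{-*}$ with a matrix prior was studied by Ferrante, Pavon and Zorzi \cite{FPZ}. For every $m$, a solution exists; this was proved by Zhu \cite{ZhuARMA} and, for general priors and filter banks, by Zhu and Baggio \cite{ZB}. The other half of Theorem \ref{scalar} was left open.

\begin{ques}[see \cite{FPZ,ZB,ZhuPar}]\label{mainq}
Does every covariance extension equation have a unique solution?
\end{ques}

The answer is yes when $\Psi=\psi M$ is a scalar function times a constant matrix \cite{BLN,FPZ,ZhuPar}, and we know of no uniqueness theorem for a larger class. Takyar and Georgiou \cite{TG} studied which zero dynamics can be assigned in the matrix case. Cui and Lindquist \cite{CL}, who use a different normalization, prove uniqueness for scalar moving-average parts and describe the general question as elusive. The closest negative result is due to Zhu \cite{ZhuCrit}, who computed a bifurcation point of the moment map for a family introduced in \cite{G06}. In that family the factors of the prior stand outside the inverse, so it is not the family considered here.

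We answer Question \ref{mainq} in the negative for every $m\geq2$ and $n\geq1$.

\begin{thm}\label{mainthm}
Let $m\geq2$ and $n\geq1$. There are a prior $\Psi$ of degree $1$ and a nonempty open set of $C\in\cD_n^+$ for which $\tau_\Psi(A)=C$ has at least $3^{\lfloor m/2\rfloor}$ solutions.
\end{thm}

An example with rational entries and exactly three solutions is given in Example \ref{explicit}. The number of solutions also grows with the order.

\begin{thm}\label{manythm}
Let $m=2$ and $k\geq1$. There is a prior $\Psi$ of finite degree such that, for every $n\geq2k$, the equation $\tau_\Psi(A)=C$ has at least $2^k$ solutions for all $C$ in a nonempty open subset of $\cD_n^+$.
\end{thm}

Since $n$ may be taken larger than the degree of $\Psi$, the number of solutions is unbounded even under the degree constraint of Theorem \ref{scalar}. One might suspect that the triangular normalization is to blame. The next theorem shows that it is not.

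\begin{thm}\label{twinthm}
Let $m\geq2$. There is an integer $d$ with the following property. For every $n\geq2$ there are a diagonal prior $\Psi$ of degree at most $d$ and distinct $A,A'\in\cA_n$ such that
\[ A(0)=A'(0)=I \qquad\text{and}\qquad \tau_\Psi(A)=\tau_\Psi(A'). \]
\end{thm}

Multiplying $A$ and $A'$ on the right by an invertible matrix gives them any invertible constant term we please, and their covariances up to lag $n$ remain equal. So no rule for choosing $A(0)$ yields uniqueness. Taking $n\geq d$, we see that uniqueness also fails for the monic models of \cite{CL}, even if the innovation covariance is prescribed.

Our approach comes from Armstrong and Hillar \cite{AH}. They showed, by an a priori bound and a homotopy of the coefficients to the identity, that a symmetric word equation in positive definite matrices has Brouwer degree $1$. They then decided questions of uniqueness, in both directions, from the sign of a Jacobian. The same homotopy works here. We choose linear coordinates so that $J_I>0$ (see Example \ref{maxent}).

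\begin{thm}\label{degthm}
Let $\Psi$ be a prior and $C\in\cD_n^+$. There is an open set $U$, with compact closure in $\cA_n$, that contains every solution of $\tau_\Psi(A)=C$ and satisfies
\[ \deg(\tau_\Psi,U,C)=1. \]
\end{thm}

This is in substance how existence is proved in \cite{ZhuARMA,ZB}, and we claim no novelty for it. We include a short proof because we need the following consequences.

\begin{cor}\label{signcor}
Fix a prior $\Psi$ and an order $n$.
\begin{enumerate}
\item For almost every $C\in\cD_n^+$, the number of solutions is finite and odd.
\item If $J_\Psi$ is negative somewhere, then some $C\in\cD_n^+$ has at least three regular solutions.
\item If $J_\Psi$ vanishes nowhere, then $\tau_\Psi:\cA_n\to\cD_n^+$ is a diffeomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
At a regular value the solutions are finite in number, and their Jacobian signs add up to $1$ by Theorems \ref{degthm} and \ref{brouwer}. With Sard's theorem this gives (1). The image of $\{J_\Psi<0\}$ is open, so if it is nonempty it contains a regular value. There one sign is $-1$, so at least two are $+1$. This is (2). In (3) every value is regular, and all signs agree because $\cA_n$ is connected. Hence each fiber is a single point.
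\end{proof}

Part (2) leads to Theorem \ref{mainthm}. Part (3) leads to a positive result that does not depend on the order or on the data.

\begin{thm}\label{uniquethm}
Let $\Psi$ be a prior, let $K$ be a real invertible matrix, and let $\sigma_1(z)^2,\ldots,\sigma_m(z)^2$ be the eigenvalues of $K\Psi(z)K^T$, with $\sigma_j>0$. Suppose that some scalar polynomial $h$ satisfies
\begin{equation}\label{HS}
|\sigma_j(z)^2+\sigma_k(z)^2-h(z)|<2\sigma_j(z)\sigma_k(z)
\qquad (z\in\T,\ 1\leq j,k\leq m).
\end{equation}
Then $\tau_\Psi:\cA_n\to\cD_n^+$ is a diffeomorphism for every $n$.
\end{thm}

For a constant $h=\gamma^2$ with $\gamma>0$, condition (\ref{HS}) reads $|\sigma_j-\sigma_k|<\gamma<\sigma_j+\sigma_k$. A small $\gamma$ recovers the priors $\psi M$, together with a neighborhood of each. Taking $K=M^{-1/2}$ and $\gamma$ slightly less than $2$ gives the following.

\begin{cor}\label{nine}
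If $M\leq\Psi(z)<9M$ on $\T$ for some real positive definite matrix $M$, then every covariance extension equation with prior $\Psi$ has exactly one solution.
\end{cor}

Section \ref{examples} treats two basic examples. Section \ref{reductions} contains the reductions, the main one being a way to raise the order without losing solutions. We recall the Brouwer degree in Section \ref{degree} and compute Jacobians in Section \ref{jacobians}. Theorems \ref{degthm} and \ref{uniquethm} are proved in Section \ref{degproof}, and the three nonuniqueness theorems in Section \ref{nonunique}.

\section{Examples}\label{examples}

The constant prior is classical, and it is the endpoint of our homotopy.

\begin{ex}\label{maxent}
Let $\Psi=I$. If $\tau_I(A)=C$, then $A(0)^{-1}A(z)$ is the prediction error filter of order $n$ for $C$, and $A(0)^{-1}$ is the Cholesky factor of the prediction error covariance. Conversely, for every $C\in\cD_n^+$ the polynomial $A$ defined in this way lies in $\cA_n$ and satisfies $\tau_I(A)=C$ \cite{Whittle}. It is found by solving the linear Yule--Walker equations, so it depends smoothly on $C$. Thus $\tau_I:\cA_n\to\cD_n^+$ is a diffeomorphism. In particular, $\cA_n$ is connected and $J_I$ has constant sign. \qed
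\end{ex}

Next we take $n=1$ and a prior of degree at most $1$. The problem then becomes a single equation for a triangular matrix. Every element of $\cA_1$ has the form $L^{-1}(I-Fz)$, where $L\in\cL$ and $F$ has spectral radius less than $1$.

\begin{lem}\label{orderone}
Let $\Psi=(I+Nz)(I+Nz)^*$, where $N$ is real with spectral radius less than $1$. Given $C\in\cD_1^+$, put $S=C_0-C_1C_0^{-1}C_1^T$ and
\[ g(L)=L\left(I+N(I-L^TC_0^{-1}L)N^T\right)L^T. \]
Then $L^{-1}(I-Fz)\mapsto L$ is a bijection from the solutions of $\tau_\Psi(A)=C$ onto the set of $L\in\cL$ with $g(L)=S$ and $LL^T\leq C_0$. At a solution,
\[ J_\Psi(A)=c(N,A)\det Dg(L), \]
where $C_0$ is held fixed in $Dg$, and $c$ is continuous and nowhere zero.
\end{lem}

\begin{proof}
The process is $y_t=Fy_{t-1}+Le_t+LNe_{t-1}$. Its covariances $C_0,C_1$ are the unique solution of the linear system
\begin{align*}
H_0&:=C_0-FC_0F^T-FLN^TL^T-LNL^TF^T-L(I+NN^T)L^T=0,\\
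H_1&:=C_1-FC_0-LNL^T=0.
\end{align*}
Put $H_2=S-g(L)$. Expanding $C_1C_0^{-1}C_1^T$ shows that $H_2=H_0$ whenever $H_1=0$. With $P=C_0-LL^T$, the equation $H_0=0$ reads
\begin{equation}\label{stein}
P=FPF^T+(FL+LN)(FL+LN)^T.
\end{equation}
So a solution has $g(L)=S$ and $P\geq0$, and its $F$ is determined by $H_1=0$.

Conversely, suppose that $g(L)=S$ and $P\geq0$, and define $F$ by $H_1=0$. Then (\ref{stein}) holds. If $x^*F=\lambda x^*$ with $|\lambda|\geq1$, then (\ref{stein}) gives $0=x^*(FL+LN)=x^*L(\lambda I+N)$, so $x=0$. Hence $F$ has spectral radius less than $1$, and we have a solution.

Finally, differentiate $(H_0,H_1)=0$ along the graph of $\tau_\Psi$. The partial derivative in $(C_0,C_1)$ is invertible, so $J_\Psi$ is a continuous nonzero multiple of the determinant of the partial derivative in $(L,F)$. On the graph, $dH_2-dH_0$ is a linear function of $dH_1$, so this determinant is unchanged if we replace $H_0$ by $H_2$. Now $H_2$ does not involve $F$, and $\partial H_1/\partial F$ is invertible. The formula follows.
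\end{proof}

The lemma also explains why we prescribe $\Psi$, and not a monic moving-average polynomial with a free noise covariance.

\begin{ex}\label{monic}
Consider $y_t=Fy_{t-1}+f_t+\Theta f_{t-1}$, where $\Theta$ is given and the covariance $\Omega>0$ of the white noise $f_t$ is unknown. Lemma \ref{orderone}, with $\Omega=LL^T$ and $N=L^{-1}\Theta L$, gives
\[ S=\Omega+\Theta(\Omega-\Omega C_0^{-1}\Omega)\Theta^T. \]
Take $C_0=I$, $C_1=I/\sqrt2$ and $\Theta=\left[\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right]$. The equation forces $\Omega=\diag(-\frac12,\frac12)$. In this formulation, then, even existence fails. \qed
\end{ex}

\section{Reductions}\label{reductions}

A real invertible matrix can be written as $K=OL$, with $O$ orthogonal and $L\in\cL$. The priors $K\Psi K^T$ and $L\Psi L^T$ have the same eigenvalues, and
\begin{equation}\label{congr}
\tau_{L\Psi L^T}(LA)=\tau_\Psi(A).
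\end{equation}
It is therefore enough to prove Theorem \ref{uniquethm} when $K=I$.

We will use the implicit function theorem several times, in the following standard form.

\begin{lem}\label{persist}
Let $f_\eps\to f$ in $C^1$ near a point $x$, and suppose that $Df(x)$ is surjective. Then for small $\eps$ there are points $x_\eps\to x$ such that $f_\eps(x_\eps)=f(x)$ and $Df_\eps(x_\eps)$ is surjective.
\end{lem}

Two solutions of order $n$ will generally have different covariances at lag $n+1$, so an example of one order is not automatically an example of the next. To raise the order, we append a factor whose zeros are close to $z=1$. Let $\cE$ be the set of real $m\times m$ matrices whose eigenvalues have positive real part. For $A\in\cA_n$ and $E\in\cE$, put
\[ \widetilde A(z)=A(z)\bigl(I-z(I-\eps E)\bigr). \]
This lies in $\cA_{n+1}$ when $\eps>0$ is small. We write $\mathrm{Sym}$ and $\mathrm{Skew}$ for the real symmetric and skew-symmetric matrices.

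\begin{prop}\label{lift}
There are linear isomorphisms $\Lambda_\eps:\cD_{n+1}\to\cD_n\times\mathrm{Sym}\times\mathrm{Skew}$ with the following properties.
\begin{enumerate}
\item Let $\Psi$ range over the priors of degree at most $d$. As $\eps\downarrow0$, the map $(\Psi,A,E)\mapsto\Lambda_\eps\tau_\Psi(\widetilde A)$ converges in $C^1$ on compact sets to a map of the form $(\tau_\Psi(A),P,\Xi)$.
\item For fixed $\Psi$ and $A$, the map $E\mapsto(P,\Xi)$ is a diffeomorphism from $\cE$ onto $\{P>0\}\times\mathrm{Skew}$.
\item $\Lambda_\eps$ commutes with the operation of setting the diagonal entries of every matrix equal to zero.
\end{enumerate}
\end{prop}

\begin{proof}
For $\widetilde C\in\cD_{n+1}$, put $\Delta_k=\widetilde C_k-\widetilde C_{k-1}$ and
\[ \Lambda_\eps\widetilde C=\Bigl(\bigl(-\Delta_1-\Delta_1^T,\ \Delta_1-\Delta_2,\ \ldots,\ \Delta_n-\Delta_{n+1}\bigr),\ \eps\widetilde C_0,\ \Delta_1-\Delta_1^T\Bigr). \]
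This is an isomorphism, and it satisfies (3).

Let $y_t$ have spectral density $\Phi=A^{-1}\Psi A^{-*}=\sum_{k\in\mathbb Z}C_kz^k$. Put $F=I-\eps E$. The stationary process $\tilde y_t=F\tilde y_{t-1}+y_t$ has spectral density $\widetilde A^{-1}\Psi\widetilde A^{-*}$. Call its covariances $\widetilde C_k$, and let
\[ G_k=\mathbb E[y_{t+k}\tilde y_t^T]=\sum_{j\geq0}C_{k+j}(F^T)^j. \]
The $C_j$ and their derivatives in $(\Psi,A)$ decay exponentially, locally uniformly. So the series is a smooth function of $(\Psi,A,E,\eps)$ for $\eps$ in a two-sided neighborhood of $0$. With $P=\eps\widetilde C_0$, the recursion for $\tilde y_t$ gives
\[ EP+PE^T-\eps EPE^T=G_0+G_0^T-C_0,\qquad \Delta_k=G_k-\eps E\widetilde C_{k-1}. \]
The operator $P\mapsto EP+PE^T$ is invertible, so $P$ extends smoothly to $\eps=0$. By induction on $k$, so do $\Delta_k$ and $\eps\widetilde C_k$, and the latter equals $P$ at $\eps=0$. At $\eps=0$ we thus have
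\[ EP+PE^T=\Phi(1),\qquad \Delta_k=\sum_{j\geq k}C_j-EP. \]
It follows that $-\Delta_1-\Delta_1^T=C_0$ and $\Delta_k-\Delta_{k+1}=C_k$. This proves (1), with $\Xi=\Delta_1-\Delta_1^T$.

Since $\Phi(1)>0$, Lyapunov's theorem gives $P>0$. Since $2\Delta_1=\Xi-C_0$, we have
\[ E=\Bigl(\tfrac12C_0+\sum_{j\geq1}C_j-\tfrac12\Xi\Bigr)P^{-1}. \]
Conversely, for any $P>0$ and any skew-symmetric $\Xi$, this formula defines a matrix with $EP+PE^T=\Phi(1)$, which therefore lies in $\cE$. This proves (2).
\end{proof}

\begin{cor}\label{liftcor}
Let $\Psi$ have finite degree, and suppose that some equation of order $n_0$ with prior $\Psi$ has $r$ regular solutions. Then for every $n\geq n_0$ there is a nonempty open set of $C\in\cD_n^+$ for which $\tau_\Psi(A)=C$ has at least $r$ regular solutions.
\end{cor}

\begin{proof}
Regular solutions persist when $C$ is perturbed, so it suffices to find one $C$ for each order. Let $A^1,\ldots,A^r$ be regular solutions for $C\in\cD_n^+$. For each $l$, choose $E^l$ so that $(P,\Xi)=(I,0)$. With $\Psi$ fixed, the derivative of the limit map of Proposition \ref{lift} at $(A^l,E^l)$ is block triangular and invertible. By Lemma \ref{persist}, for small $\eps$ there is a pair near each $(A^l,E^l)$ whose polynomial $\widetilde A^l$ satisfies $\tau_\Psi(\widetilde A^l)=\Lambda_\eps^{-1}(C,I,0)$. By the chain rule $D\tau_\Psi$ is surjective at $\widetilde A^l$, so these solutions are regular. They are distinct for small $\eps$ because $\widetilde A^l\to(1-z)A^l$.
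\end{proof}

\section{Brouwer Mapping Degree}\label{degree}

We need only two properties of the degree, both of which can be found in \cite{Lloyd}. Let $U\subset\R^p$ be bounded and open. To each continuous $f:\overline U\to\R^p$ and each $y\notin f(\partial U)$ there is assigned an integer $\deg(f,U,y)$.

\begin{thm}\label{brouwer}
The degree has the following properties.
\begin{enumerate}
\item If $f$ is $C^1$ on $U$ and $y\notin f(\partial U)$ is a regular value, then $f^{-1}(y)$ is finite and
\[ \deg(f,U,y)=\sum_{f(x)=y}\sgn\det Df(x). \]
\item If $(t,x)\mapsto f_t(x)$ is continuous on $[0,1]\times\overline U$ and $y\notin f_t(\partial U)$ for all $t$, then $\deg(f_0,U,y)=\deg(f_1,U,y)$.
\end{enumerate}
\end{thm}

\section{Calculation of Jacobians}\label{jacobians}

We first show that condition (\ref{HS}) keeps the Jacobian away from zero. The device of subtracting an analytic function from the weight goes back to Helson and Szeg\H{o} \cite{HSz}.

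\begin{prop}\label{coercive}
If $\Psi$ satisfies {\rm(\ref{HS})} with $K=I$, then $J_\Psi(A)\neq0$ for every $n$ and every $A\in\cA_n$.
\end{prop}

\begin{proof}
A tangent vector at $A$ is a real polynomial $V$ of degree at most $n$ with $V(0)$ lower triangular. Put $X=VA^{-1}$. Then $X$ is analytic on the closed disc, and $X(0)$ is real and lower triangular. The derivative of $A^{-1}\Psi A^{-*}$ in the direction $V$ is
\[ \dot\Phi=-A^{-1}(X\Psi+\Psi X^*)A^{-*}. \]
Suppose that $V$ is in the kernel of $D\tau_\Psi$. The Fourier coefficients of $\dot\Phi$ then vanish for $|k|\leq n$. Pairing $\dot\Phi$ with $A^*V+V^*A=A^*(X+X^*)A$, which is a trigonometric polynomial of degree at most $n$, we obtain
\begin{equation}\label{pairing}
\int\tr\bigl[(X+X^*)(X\Psi+\Psi X^*)\bigr]=0.
\end{equation}

At a point of $\T$, let $x_{jk}$ be the entries of $X$ in an orthonormal eigenbasis of $\Psi$. Then
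\begin{multline}\label{squares}
\tr\bigl[(X+X^*)(X\Psi+\Psi X^*)\bigr]-\re\bigl(h\tr X^2\bigr)\\
=\sum_{j,k}\Bigl(\sigma_k^2|x_{jk}|^2+\sigma_j^2|x_{kj}|^2+\re\bigl[(\sigma_j^2+\sigma_k^2-h)x_{jk}x_{kj}\bigr]\Bigr).
\end{multline}
By (\ref{HS}), the right side is positive wherever $X\neq0$.

The case $j=k$ of (\ref{HS}) gives $\re h>0$ on $\T$, and hence $\re h(0)>0$. By the mean value property and the triangularity of $X(0)$,
\[ \int\re\bigl(h\tr X^2\bigr)=\re h(0)\sum_jX(0)_{jj}^2\geq0. \]
Together with (\ref{pairing}), this shows that the integral of (\ref{squares}) is at most $0$. Therefore $X=0$ and $V=0$.
\end{proof}

We now find the exact sign of the Jacobian for one family of priors with $m=2$ and $n=1$. For $\beta\geq0$, put
\begin{equation}\label{family}
u=\begin{bmatrix}1\\1\end{bmatrix},\quad v=\frac\beta2\begin{bmatrix}1\\-1\end{bmatrix},\quad N=uv^T,\quad \Psi_\beta=(I+Nz)(I+Nz)^*.
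\end{equation}
Since $u^Tv=0$, we have $N^2=0$. Given $C\in\cD_1^+$, write $S=C_0-C_1C_0^{-1}C_1^T=RR^T$ with $R\in\cL$, and define
\begin{equation}\label{quartic}
M=I-R^TC_0^{-1}R,\qquad w=\begin{bmatrix}1\\-s\end{bmatrix},\qquad p(s)=s^4-1-\beta^2w^TMw.
\end{equation}
From $0<S\leq C_0$ we get $0\leq M<I$. Every such $M$ occurs, since the data
\begin{equation}\label{dataM}
C_0=(I-M)^{-1},\qquad C_1=M^{1/2}(I-M)^{-1}
\end{equation}
are positive and have $S=I$.

\begin{prop}\label{signprop}
The solutions of $\tau_{\Psi_\beta}(A)=C$ correspond bijectively to the roots $s\geq1$ of $p$, and $\sgn J_{\Psi_\beta}(A)=\sgn p'(s)$.
\end{prop}

\begin{proof}
In Lemma \ref{orderone} we have
\[ g(L)=L\bigl(I+\delta(L)uu^T\bigr)L^T,\qquad \delta(L)=v^T(I-L^TC_0^{-1}L)v. \]
If $LL^T\leq C_0$, then $\delta(L)\geq0$. Conversely, if $g(L)=S$ and $\delta(L)\geq0$, then $LL^T\leq S\leq C_0$. So we must find the $L\in\cL$ with $g(L)=S$ and $\delta(L)\geq0$.

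For $\lambda>-\frac12$, put $s=\sqrt{1+2\lambda}$. The Cholesky factor of $I+\lambda uu^T$ is
\[ G_\lambda=\frac1{\sqrt{1+\lambda}}\begin{bmatrix}1+\lambda&0\\ \lambda&s\end{bmatrix},
\qquad\text{and}\qquad G_\lambda^{-1}v=\frac{\beta}{2\sqrt{1+\lambda}}\,w. \]
Thus $g(L)=S$ if and only if $L=RG_\lambda^{-1}$ with $\lambda=\delta(L)$. The vectors $v$ and $G_\lambda^{-1}v$ have the same length, and $4\lambda(1+\lambda)=s^4-1$. Hence
\begin{equation}\label{scalareq}
\lambda-\delta(RG_\lambda^{-1})=\lambda-\frac{\beta^2\,w^TMw}{4(1+\lambda)}=\frac{p(s)}{4(1+\lambda)}.
\end{equation}
This gives the bijection.

The map $g$ is $L\mapsto LG_{\delta(L)}$ followed by the diffeomorphism $R\mapsto RR^T$. At a solution, the derivative of the first map is
\[ \dot L\mapsto\bigl(\dot L+d\delta(\dot L)\,LG_\lambda'G_\lambda^{-1}\bigr)G_\lambda. \]
The map in parentheses is a rank one perturbation of the identity, with determinant $1+d\delta(LG_\lambda'G_\lambda^{-1})$. This number is the derivative of (\ref{scalareq}) in $\lambda$, which at a root equals $p'(s)/(4s(1+\lambda))$. By Lemma \ref{orderone}, $J_{\Psi_\beta}(A)$ is therefore $p'(s)$ times a continuous nonvanishing function on the connected set $[0,\infty)\times\cA_1$. When $\beta=0$ we have $J_I>0$, $s=1$ and $p'(1)=4$, so that function is positive.
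\end{proof}

\section{The Brouwer Degree of Covariance Extension Equations}\label{degproof}

The a priori estimate that we need comes from comparison with the constant prior.

\begin{lem}\label{estimate}
Let $C\in\cD_n^+$ and $\alpha\geq1$. There is a compact subset of $\cA_n$ that contains every solution of $\tau_\Psi(A)=C$ for every prior with $\alpha^{-1}I\leq\Psi\leq\alpha I$.
\end{lem}

\begin{proof}
On $\T$ we have $\alpha^{-1}A^{-1}\Psi A^{-*}\leq A^{-1}A^{-*}\leq\alpha A^{-1}\Psi A^{-*}$. So a solution satisfies
\[ \alpha^{-1}\mathbf T(C)\leq\mathbf T(\tau_I(A))\leq\alpha\mathbf T(C). \]
These inequalities confine $\tau_I(A)$ to a compact subset of $\cD_n^+$, and $\tau_I$ is a homeomorphism by Example \ref{maxent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degthm}]
Consider the priors $(1-t)I+t\Psi$ for $0\leq t\leq1$. By Lemma \ref{estimate}, one compact subset of $\cA_n$ contains the solutions for all of them. Let $U$ be an open neighborhood of this set with compact closure in $\cA_n$. No solution lies on $\partial U$, so Theorem \ref{brouwer} gives $\deg(\tau_\Psi,U,C)=\deg(\tau_I,U,C)$. The right side is $1$, because $\tau_I(A)=C$ has one solution and $J_I>0$.
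\end{proof}

\begin{proof}[Proof of Theorem \ref{uniquethm}]
By (\ref{congr}) we may take $K=I$. The theorem then follows from Proposition \ref{coercive} and Corollary \ref{signcor}(3).
\end{proof}

\section{Nonuniqueness of Covariance Extension Equations}\label{nonunique}

For the family (\ref{family}), the sign of the Jacobian tells us exactly when uniqueness is lost.

\begin{prop}\label{threshold}
Let $m=2$ and $n=1$. If $\beta^2\leq8+6\sqrt3$, then $\tau_{\Psi_\beta}$ is a diffeomorphism. If $\beta^2>8+6\sqrt3$, then some $C\in\cD_1^+$ has three regular solutions.
\end{prop}

\begin{proof}
We may assume that $\beta>0$. We determine the possible values of $p'(s)$, subject to $s\geq1$, $p(s)=0$ and $0\leq M<I$. Put $x=s^2-1$ and $w^\perp=(s,1)^T$. In the orthonormal basis obtained by normalizing $w$ and $w^\perp$, write $M=\left[\begin{smallmatrix}\kappa&\eta\\ \eta&\kappa'\end{smallmatrix}\right]$. The equation $p(s)=0$ says that $\beta^2\kappa=x$. Since $dw/ds=(sw-w^\perp)/(1+s^2)$, we find
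\[ p'(s)=4s^3-2\beta^2(s\kappa-\eta)=2s(s^2+1)+2\beta^2\eta. \]

If $\kappa=0$, then $\eta=0$ and $p'(s)>0$. Suppose that $0<\kappa<1$. The inequalities $\eta^2\leq\kappa\kappa'$ and $\eta^2<(1-\kappa)(1-\kappa')$ imply $\eta^2<\kappa(1-\kappa)$, and every such $\eta$ occurs with $\kappa'=1-\kappa$. So, for this $s$, a negative value of $p'(s)$ is possible if
\[ x(\beta^2-x)>s^2(s^2+1)^2=(x+1)(x+2)^2, \]
and otherwise $p'(s)$ is always positive. The displayed inequality is equivalent to
\[ \beta^2>x^2+6x+8+4/x, \]
and it forces $x<\beta^2$. On $x>0$ the right side has minimum $8+6\sqrt3$, attained at $x=\sqrt3-1$. By Proposition \ref{signprop}, the Jacobian is positive everywhere if $\beta^2\leq8+6\sqrt3$, and is negative somewhere otherwise. Now apply Corollary \ref{signcor}.
\end{proof}

\begin{ex}\label{explicit}
Take $\beta=20$ and $M=\frac1{100}\left[\begin{smallmatrix}16&12\\12&9\end{smallmatrix}\right]$ in (\ref{dataM}). The moving-average part and the data are
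\[ B(z)=I+10z\begin{bmatrix}1&-1\\1&-1\end{bmatrix},\quad
C_0=\frac1{75}\begin{bmatrix}91&12\\12&84\end{bmatrix},\quad
C_1=\frac1{75}\begin{bmatrix}32&24\\24&18\end{bmatrix}, \]
and $p(s)=s^4-1-4(3s-4)^2$. Its values at $s=1,\frac43,2,5$ are $-4,\frac{175}{81},-1,140$, and it also has a negative root. So there are exactly three solutions, with Jacobian signs $+,-,+$. They are given by $L=G_\lambda^{-1}$ and $F=(C_1-LNL^T)C_0^{-1}$, where $\lambda=(s^2-1)/2$. \qed
\end{ex}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Corollary \ref{liftcor}, it suffices to find $3^{\lfloor m/2\rfloor}$ regular solutions when $n=1$. Take the direct sum of $\lfloor m/2\rfloor$ copies of an equation from Proposition \ref{threshold} that has three regular solutions. If $m$ is odd, add a last block of size $1$ with $N=0$, $C_0=1$ and $C_1=0$. Direct sums of solutions give $3^{\lfloor m/2\rfloor}$ solutions, and we check that they are regular.

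In the notation of Lemma \ref{orderone}, put $Y=L^TC_0^{-1}L$ and $D=I+N(I-Y)N^T$. The matrices $N$, $Y$ and $D$ are block diagonal. A vector $LX$, with $X$ lower triangular, lies in the kernel of $Dg(L)$ exactly when
\[ XD+DX^T=N(X^TY+YX)N^T. \]
The diagonal blocks of $X$ vanish because each summand is regular. For a block with $i>j$, the equation reads
\[ X_{ij}D_j=N_iY_iX_{ij}\,vu^T,\qquad D_j=I+\delta_juu^T,\quad \delta_j\geq0. \]
Multiplying on the right by $v$ gives $X_{ij}v=0$. The right side therefore vanishes, and $X_{ij}=0$.
\end{proof}

To obtain many solutions with only two channels, we place independent copies of a small ambiguous problem at different frequencies. The small problem is the following. Put
\[ \Gamma=\begin{bmatrix}1&i/2\\-i/2&1\end{bmatrix},\qquad
f(E)=\bigl((E+iI)\Gamma(E+iI)^*,\ (E-iI)\overline\Gamma(E-iI)^*\bigr). \]
Thus $f$ maps complex $2\times2$ matrices to pairs of Hermitian matrices. Both spaces have real dimension $8$.

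\begin{lem}\label{local}
There are two distinct matrices, with eigenvalues in the open right half-plane, at which $f$ takes the same value and has invertible derivative.
\end{lem}

\begin{proof}
For $\mu=\pm\frac1{10}$, let $E=\left[\begin{smallmatrix}\mu&1\\-1/2-2\mu&2\end{smallmatrix}\right]$. Its trace $2+\mu$ and its determinant $\frac12+4\mu$ are positive. We have $(E+iI)\Gamma=K_1+iK_2$, where
\[ K_1=\begin{bmatrix}\mu&1/2\\-2\mu&2\end{bmatrix},\qquad K_2=\begin{bmatrix}1/2&\mu/2\\-1&3/4-\mu\end{bmatrix}. \]
The first component of $f(E)$ is
\[ \begin{bmatrix}1+\mu^2&1-2\mu^2-\frac34i\\[2pt] 1-2\mu^2+\frac34i&\frac{19}4+4\mu^2\end{bmatrix}, \]
and the second is its complex conjugate. Both are even in $\mu$.

If $V$ is in the kernel of $Df(E)$, then both matrices $V(K_1^T\mp iK_2^T)$ are skew-Hermitian. So $H=VK_2^T$ is Hermitian and $VK_1^T$ is skew-Hermitian. We have $\det K_2=\frac38$. With $W=K_1K_2^{-1}$, it follows that $WH+HW^T=0$. Now $\tr W=4+2\mu$ and $\det W=8\mu$, so $W$ has eigenvalues $4$ and $2\mu$. The operator $H\mapsto WH+HW^T$ thus has the nonzero eigenvalues $8$, $4+2\mu$ and $4\mu$. Hence $H=0$ and $V=0$.
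\end{proof}

\begin{proof}[Proof of Theorem \ref{manythm}]
By Corollary \ref{liftcor}, it suffices to find a prior of finite degree with $2^k$ regular solutions of order $n=2k$. We first do this with a sum of point masses in place of the prior.

Choose distinct points $\zeta_1,\ldots,\zeta_k\in\T$ with positive imaginary part, and let $\mathcal Z$ consist of these points and their conjugates. Put $\chi(z)=\prod_{\zeta\in\mathcal Z}(1-\bar\zeta z)$ and $\chi_\zeta(z)=\chi(z)/(1-\bar\zeta z)$. Given $L\in\cL$ and complex matrices $E_\zeta$ with $E_{\bar\zeta}=\overline{E_\zeta}$, define
\begin{equation}\label{cluster}
A(z)=\chi(z)L\Bigl(I+\eps\sum_{\zeta\in\mathcal Z}\frac{\bar\zeta z}{1-\bar\zeta z}\,E_\zeta\Bigr).
\end{equation}
Then $A(0)=L$ and $A(\zeta)=\eps\chi_\zeta(\zeta)LE_\zeta$. So, for each $\eps>0$, the matrices $L,E_{\zeta_1},\ldots,E_{\zeta_k}$ are coordinates on the real polynomials of degree at most $n$ with $A(0)\in\cL$. As $\eps\to0$,
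\begin{equation}\label{zoom}
\frac{A(1)}{\chi(1)}\to L,\qquad
\frac{A(\zeta e^{\eps\nu})}{\eps\chi_\zeta(\zeta)}\to L(E_\zeta-\nu I),
\end{equation}
in $C^1$ on compact sets of the coordinates and of $\nu\in\mathbb C$. Suppose that the eigenvalues of each $E_\zeta$ have positive real part. For small $\eps$, Hurwitz's theorem gives two zeros of $\det A$ near each $\zeta$, counted with multiplicity and lying outside the closed disc. These are all $2n$ possible zeros, so $A\in\cA_n$.

Let $\mathcal X$ consist of $1$, the points $\zeta_le^{\pm i\eps}$, and their conjugates. For small $\eps$ it has $2n+1$ elements. Define $\Gamma_\xi$ to be $I$ at $\xi=1$, to be $\Gamma$ at $\xi=\zeta_le^{-i\eps}$, and to be $\overline\Gamma$ at $\xi=\zeta_le^{i\eps}$. Extend this by $\Gamma_{\bar\xi}=\overline{\Gamma_\xi}$. Consider the map
\[ \omega(A)=\bigl(A(\xi)\Gamma_\xi A(\xi)^*\bigr)_{\xi\in\mathcal X}, \]
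with values in the space of Hermitian families $(H_\xi)$ that satisfy $H_{\bar\xi}=\overline{H_\xi}$. By (\ref{zoom}), after its components are divided by suitable positive constants, $\omega$ converges in $C^1$ on compact sets to
\[ \bigl(LL^T,\ Lf(E_{\zeta_1})L^T,\ \ldots,\ Lf(E_{\zeta_k})L^T\bigr). \]
Take $L=I$, and choose each $E_{\zeta_l}$ to be one of the two matrices in Lemma \ref{local}. At these $2^k$ points the limit map has the same value, and its derivative is block triangular and invertible. By Lemma \ref{persist}, we may fix $\eps$ so that $\omega$ has invertible derivative and a common value $(\Psi_\xi)$ at $2^k$ distinct points of $\cA_n$. Each $\Psi_\xi$ is positive definite.

Now define $\tau_*:\cA_n\to\cD_n$ by
\[ \tau_*(A)=\Bigl(\sum_{\xi\in\mathcal X}\xi^{-j}A(\xi)^{-1}\Psi_\xi A(\xi)^{-*}\Bigr)_{j=0}^n. \]
At each of our $2^k$ points, $A(\xi)^{-1}\Psi_\xi A(\xi)^{-*}$ equals $\Gamma_\xi$, and its derivative in a direction $V$ is $-A(\xi)^{-1}(D\omega(V))_\xi A(\xi)^{-*}$. A Hermitian family on $2n+1$ points is determined by its moments of orders $0,\ldots,n$, by the Vandermonde determinant. So $\tau_*$ has a common value and invertible derivative at all $2^k$ points.

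Finally, let $\phi_d$ be the Fej\'er kernel of degree $d$, and put
\[ \Psi^{(d)}(z)=\frac1dI+\sum_{\xi\in\mathcal X}\phi_d(\bar\xi z)\Psi_\xi. \]
This is a prior of degree at most $d$, and $\tau_{\Psi^{(d)}}\to\tau_*$ in $C^1$ on compact subsets of $\cA_n$. For large $d$, Lemma \ref{persist} gives $2^k$ regular solutions of one equation.
\end{proof}

The last construction uses the fact that $\tau_\Psi(A)$ is linear in $\Psi$. We choose $A$ first and then find a prior to suit it.

\begin{proof}[Proof of Theorem \ref{twinthm}]
By taking direct sums with an identity matrix, we may assume that $m=2$. Let $\pi$ set the diagonal entries of every matrix equal to zero, so that $\pi\cD_n$ has dimension $2n+1$. For a suitable $d$, we prove the following by induction on $n\geq2$.

\smallskip
\noindent$(*)$ \emph{Let $\Psi$ range over the diagonal priors of degree at most $d$, and let $A$ range over the elements of $\cA_n$ with $A(0)=I$. The map $(\Psi,A)\mapsto\pi\tau_\Psi(A)\in\pi\cD_n$ has a zero at which its derivative is surjective and $A$ is not diagonal.}
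\smallskip

This is enough. Indeed, put $\Sigma=\diag(1,-1)$ and $A'=\Sigma A\Sigma\neq A$. Since $\Sigma\Psi\Sigma=\Psi$, the covariances of $A'$ are those of $A$ conjugated by $\Sigma$. Up to lag $n$ these are diagonal, so $\tau_\Psi(A')=\tau_\Psi(A)$.

For $n=2$, take
\[ A=\begin{bmatrix}1&a\\ b&1\end{bmatrix},\qquad a=\frac z2\Bigl(1-\frac{3z}4\Bigr),\qquad b=-\frac z2\Bigl(1+\frac{3z}4\Bigr). \]
Then $ab=-\frac14(z^2-\frac9{16}z^4)$ has modulus less than $1$ on the closed disc, so $A\in\cA_2$. A diagonal prior of finite degree is $\diag(\psi_1,\psi_2)$, where $\psi_1,\psi_2$ are positive even trigonometric polynomials. The vector $\pi\tau_\Psi(A)\in\R^5$ consists of the Fourier coefficients of orders $-2,\ldots,2$ of
\[ \Phi_{12}=-\frac{a\psi_2+\bar b\psi_1}{|1-ab|^2}. \]
As $\psi_1$ and $\psi_2$ vary, these vectors fill a convex cone. We claim that it is all of $\R^5$.

If not, the cone lies in a closed half-space. Then there is a nonzero $q=\sum_{|j|\leq2}q_jz^j$, with real coefficients, such that $\int\bar q\,\Phi_{12}\leq0$ for all $\psi_1$ and $\psi_2$. The functions $\re(\bar qa)$ and $\re(qb)$ are even, so both are nonnegative on $\T$. As $a$ has no zeros on $\T$, the function $r=q/a$ satisfies
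\[ \re r\geq0,\qquad \re r\,\re(ab)-\im r\,\im(ab)\geq0. \]
Consider a point at which $ab$ is negative and $\im(ab)$ changes sign. At that point $\re r=0$. Near it we have $\im r\,\im(ab)\leq0$, so $\im r$ also vanishes at the point. Thus $q$ vanishes there. Writing $z^2=e^{i\theta}$, we have
\[ \im(ab)=-\tfrac14\sin\theta\,\bigl(1-\tfrac98\cos\theta\bigr). \]
This changes sign at $\theta=0$, where $ab=-\frac7{64}$, and at the two solutions of $\cos\theta=\frac89$, where $ab=-\frac9{64}$. We obtain six zeros of the polynomial $z^2q$, whose degree is at most $4$. This contradiction proves the claim.

Choose ten diagonal priors that are sent to the standard basis vectors of $\R^5$ and to their negatives, and let $d$ bound their degrees. Their sum is sent to $0$, and the linear map $\Psi\mapsto\pi\tau_\Psi(A)$ is surjective on the diagonal trigonometric polynomials of degree at most $d$. This proves $(*)$ for $n=2$.

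Suppose that $(*)$ holds for $n$, at the pair $(\Psi,A)$. In Proposition \ref{lift}, choose $E$ with $(P,\Xi)=(I,0)$. The map $(\pi\tau_\Psi(A),\pi P,\Xi)$ vanishes at $(\Psi,A,E)$, and its derivative there is surjective. It is the $C^1$ limit of $\pi\Lambda_\eps\tau_\Psi(\widetilde A)=\Lambda_\eps\pi\tau_\Psi(\widetilde A)$. By Lemma \ref{persist}, for small $\eps$ the map $(\Psi,A,E)\mapsto\pi\tau_\Psi(\widetilde A)$ has a nearby zero with surjective derivative. The corresponding $\widetilde A$ has constant term $I$. It is close to $(1-z)A$, so it is not diagonal. By the chain rule, $(*)$ holds for $n+1$.
\end{proof}

\begin{rem}
The constant $9$ in Corollary \ref{nine} cannot be replaced by $76$. In the orthonormal basis given by $u$ and $v$, we have $\Psi_\beta=\left[\begin{smallmatrix}1+\beta^2&\beta z\\ \beta\bar z&1\end{smallmatrix}\right]$. Its eigenvalues relative to its mean are $1\pm\beta/\sqrt{1+\beta^2}$. Their ratio is $(\beta+\sqrt{1+\beta^2})^2<4\beta^2+2$, which is less than $76$ when $\beta^2$ is slightly larger than $8+6\sqrt3$.
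\end{rem}

We have not determined where between these two numbers uniqueness is first lost.

\begin{ques}
What is the largest constant that can replace $9$ in Corollary \ref{nine}, for all $m$ and $n$?
\end{ques}

\end{document}
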